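\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{{\mathbb{H}_+}}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\GG}{\mathcal G}
\newcommand{\xx}{\mathbf x}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of Gaussian free field fluctuations for interlacing
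particles with two jump rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duits proved that the height function of an interlacing system of slow and fast
particles fluctuates like the Gaussian free field. We give a short proof of this
theorem, for a larger class of test functions. The Fourier modes of the height
function have explicit joint moments, and these are asymptotically Gaussian by a
Taylor expansion on fixed circles. Since the dynamics is monotone, the heights
are positively correlated, and this reduces a general test function to Fourier
modes. The proof uses neither the correlation kernel nor steepest descent.
\end{abstract}

\section{Introduction}

In many models of random surfaces, the height function is expected to fluctuate
like the Gaussian free field, in a complex coordinate determined by the limit
shape. For dimer models and interlacing particle systems, the first proofs of
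this behavior rested on the asymptotics of a correlation kernel
\cite{Kenyon,BF,Kuan}.

This paper concerns the growth model of Borodin and Ferrari \cite{BF}, in which
interlacing particles jump to the right while blocking and pushing each other.
Duits \cite{Duits} studied the case where the jump rate is $1$ below a horizontal
line and $2$ above it. The limit shape is then not smooth along the line, and the
disordered region can have a cusp. He proved that the fluctuations nevertheless
converge to the Gaussian free field. His proof combines steepest descent for
double and quadruple integrals, Schatten norm estimates, a Fredholm determinant
expansion and a separate treatment of the boundary.

Later methods for global fluctuations avoid the asymptotics of the kernel. They
use difference operators \cite{BG,Ahn}, Schur generating functions \cite{BuG} or
recurrence matrices \cite{Duits2,DFK}, and they apply to polynomial or
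exponential test functions. In the theorem of \cite{Duits}, however, the height
is summed against a compactly supported function that is only continuous and may
even jump at the separating line. To reach such functions one needs a bound on
the variance in terms of the supremum norm. The extension argument in
\cite{Duits2} assumes that each level is an orthogonal polynomial ensemble,
whereas the fast levels here are multiple Charlier ensembles. For a single
ensemble of that type, \cite{DFK} treats polynomial test functions.

We obtain the variance bound in a few lines from the dynamics. Each height is an
increasing function of the Poisson clocks, so any two heights are positively
correlated. Hence, among all test functions on one level that are bounded by $1$,
the constant function has the largest variance. The corresponding statistic is
the total displacement of the level, which is a Poisson variable. It is therefore
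enough to treat a uniformly dense family of test functions. We use superpositions
of plane waves, so that the approximation is uniform on the whole line and no
estimate on the extreme particles is needed. The separating line and the cusp
each affect one macroscopic level, and these two levels can be discarded.

The tools have the following origins. The moment formula in
Lemma~\ref{lem:moments} is a Schur case of the difference operator method of
Borodin and Corwin \cite{BC}; see \cite{BCGS,BG} for several levels and
\cite{Aggarwal} for the Schur process. The passage to Wick's formula follows
Borodin and Gorin \cite{BG}, and the identification of the covariance by
deforming contours follows \cite{Borodin,BG}. Comparing covariances by positive
association goes back to Newman \cite{Newman}. The closest work in strategy is
that of Gorin and Zhang \cite{GZ} on the Airy$_\beta$ line ensemble, where
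positive association is used to pass from exponential to continuous test
functions. Our contribution is to show that these ideas, with the total
displacement as the dominating variable, give the full theorem of \cite{Duits} by
elementary means.

\section{Statement of results}

We first recall the setting and the theorem of \cite{Duits}, and then list the
facts on which our proof rests.

\subsection{The model}

Level $m\in\N=\{1,2,\ldots\}$ carries $m$ particles with labels
$(1,m),\ldots,(m,m)$. Their positions $x^m=(x_1^m,\ldots,x_m^m)\in\Z^m$ satisfy
\begin{equation}\label{eq:interlace}
x_k^{m+1}<x_k^m\le x_{k+1}^{m+1},
\end{equation}
and they start from $x_k^m(0)=k-m-1$. The particles have independent Poisson
clocks, of rate $a_m$ on level $m$. We call $(k,m)$ \emph{blocked} if $k<m$ and
$x_k^m+1=x_k^{m-1}$. A ring of a blocked particle has no effect. If $(k,m)$ rings
and is not blocked, then all particles $(k+l,m+l)$, $l\ge0$, with position
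$x_k^m$ move one step to the right. The height function at time $t$ is
\[
h(x,m)=\#\{k \mid x_k^m\ge x\},\qquad (x,m)\in\Z\times\N.
\]

Fix $\tau,\mu_0>0$. Put $\sigma(\mu)=1$ for $\mu\le\mu_0$ and $\sigma(\mu)=2$ for
$\mu>\mu_0$. With $L$ a large parameter, we take
\[
t=[L\tau],\qquad a_m=\sigma(m/L).
\]
Thus the lowest $[L\mu_0]$ levels are slow and all others are fast.

\subsection{The complex structure}

Let $\HH$ be the upper half plane. For $\xi\in\R$ and $\mu>0$, the complex
structure of \cite{Duits} is defined by the critical points in $\HH$ of
\[
F(z)=\tau z+\int_0^\mu\log(z-\sigma(\nu))\,\dd\nu-(\xi+\mu)\log z.
\]
We have $zF'(z)=\Xi(z,\mu)-\xi$, where
\[
\Xi(z,\mu)=\tau z+\int_0^\mu\frac{\sigma(\nu)}{z-\sigma(\nu)}\,\dd\nu.
\]
The equation $\Xi(z,\mu)=\xi$ reduces to a real polynomial equation of degree at
most three. So it has at most one root in $\HH$, and such a root is simple. We
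write $\DD$ for the set of $(\xi,\mu)$ where this root exists, and
$\Omega(\xi,\mu)$ for the root.

\begin{proposition}\label{prop:omega}
The set $\DD$ is open and $\Omega:\DD\to\HH$ is a homeomorphism. Off the line
$\mu=\mu_0$ the map $\Omega$ is smooth. The absolute value $J$ of its Jacobian
has one-sided limits on that line and is bounded on compact subsets of $\DD$.
\end{proposition}

On the line $\mu=\mu_0$ we let $J$ be either of the one-sided limits.

\subsection{Gaussian free field}

The Gaussian free field on $\HH$ with Dirichlet boundary conditions assigns to a
real test function $\phi$, in a linear way, a centered Gaussian variable of
variance $\|\phi\|_\nabla^2=\int_\HH|\nabla\phi|^2$; see \cite{Sheffield}. The
corresponding pairing for the height function is
\[
\langle h-\EE h,\phi\rangle=-\frac{\sqrt\pi}{L^2}\sum_{(x,m)\in L\DD}
(h-\EE h)(x,m)\,\triangle\phi\big(\Omega(\tfrac xL,\tfrac mL)\big)\,
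J(\tfrac xL,\tfrac mL).
\]
Our goal is the main theorem of \cite{Duits}.

\begin{theorem}[Duits]\label{th:main}
For every real $C^2$ function $\phi$ with compact support in $\HH$ and every
$\theta\in\R$,
\begin{equation}\label{eq:main}
\lim_{L\to\infty}\EE\exp\big(\ii\theta\langle h-\EE h,\phi\rangle\big)
=\exp\big(-\tfrac12\theta^2\|\phi\|_\nabla^2\big).
\end{equation}
\end{theorem}

By linearity the convergence holds jointly for finitely many $\phi$. In this
sense the pushforward of $\sqrt\pi\,(h-\EE h)$ under $\Omega$ converges to the
Gaussian free field.

We will prove more. For bounded Borel functions on $\R\times(0,\infty)$ that
vanish for large $\mu$, define
\begin{align*}
X_L(\psi)&=\frac1{L^2}\sum_{(x,m)\in\Z\times\N}
\psi(\tfrac xL,\tfrac mL)\,(h-\EE h)(x,m),\\
Q(\psi_1,\psi_2)&=\frac1\pi\int_\DD\int_\DD\psi_1(\xi,\mu)\psi_2(\xi',\mu')\,
\GG\big(\Omega(\xi,\mu),\Omega(\xi',\mu')\big)\,
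\dd\xi\,\dd\mu\,\dd\xi'\dd\mu'.
\end{align*}
Here $\GG(z,w)=-\frac1{2\pi}\log\big|\frac{z-w}{z-\overline w}\big|$ is the
Dirichlet Green's function of $\HH$, which is positive for $z,w\in\HH$. We will
see in Section~\ref{sec:variance} that the sum and the integral converge
absolutely.

\begin{theorem}\label{th:general}
Let $\psi:\R\times(0,\infty)\to\R$ be a bounded Borel function with compact
support that is continuous off the line $\mu=\mu_0$. Then, as $L\to\infty$,
$X_L(\psi)$ converges in distribution to a centered Gaussian variable of variance
$Q(\psi,\psi)$.
\end{theorem}

The support of $\psi$ may cross the boundary of $\DD$, including the cusp. In
Remark~\ref{rem:complex} we show that all moments converge as well, and that
\eqref{eq:main} holds for complex $\theta$.

\subsection{The Schur process and the Harris inequality}

The lowest $N$ levels $\xx=(x^1,\ldots,x^N)$ form a Markov chain. Let
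\[
v_m=\sum_{k=1}^m\big(x_k^m-x_k^m(0)\big),\qquad v_0=0,
\]
be the total displacement of level $m$. By \eqref{eq:interlace} we have
$v_m\ge v_{m-1}$. For $u\in\C^N$ and $y\in\Z^N$ set
\[
W_u(\xx)=\prod_{m=1}^Nu_m^{v_m-v_{m-1}},\qquad
\rho_t(y)=\det\left[\frac{t^{\,y_k-x_j^N(0)}}{(y_k-x_j^N(0))!}\right]_{j,k=1}^N,
\]
where an entry with a negative exponent is read as $0$. The law of $\xx$ is a
Schur process.

\begin{proposition}\label{prop:law}
For arbitrary rates $a_1,\ldots,a_N>0$, the probability of the configuration
$\xx$ at time $t$ is
\begin{equation}\label{eq:law}
P_t(\xx)=\ee^{-t(a_1+\cdots+a_N)}\rho_t(x^N)\,W_a(\xx).
\end{equation}
\end{proposition}

This is known \cite{BF,WW}, but a direct check is short and we include it. Since
\eqref{eq:law} is a probability distribution for all positive rates, we have the
identity
\begin{equation}\label{eq:cauchy}
\sum_\xx\rho_t(x^N)W_u(\xx)=\ee^{t(u_1+\cdots+u_N)}
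\end{equation}
for positive $u$. The power series has nonnegative coefficients, so it converges
absolutely and \eqref{eq:cauchy} holds on $\C^N$. Taking $u_j=ra_j$ for $j\le m$
and $u_j=a_j$ for $j>m$ gives $\EE r^{v_m}=\ee^{(r-1)t(a_1+\cdots+a_m)}$. Hence
\begin{equation}\label{eq:poisson}
v_m\text{ is a Poisson variable with mean }t(a_1+\cdots+a_m)\le2tm.
\end{equation}

We quote two textbook results. The first is the equality of the tableau formula
and the determinant formula for Schur polynomials
\cite[Ch.~I, (3.1) and (5.12)]{Macdonald}. In our notation it says that, for
fixed $x^m$,
\begin{equation}\label{eq:schur}
\sum_{x^1,\ldots,x^{m-1}}\ \prod_{j=1}^mu_j^{v_j-v_{j-1}}
=\frac{\det\big[u_j^{x_k^m+m}\big]_{j,k=1}^m}{\prod_{i<j\le m}(u_j-u_i)},
\end{equation}
where the sum is subject to \eqref{eq:interlace}. The second is the \emph{Harris
inequality} \cite[Th.~20.4]{LP}: if two square integrable functions of a Poisson
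process do not decrease when a point is added, then their covariance is
nonnegative.

\subsection{Overview of the rest of the paper}

Section~\ref{sec:prelim} contains the proofs of the two preliminary propositions.
In Section~\ref{sec:variance} we bound the variance of $X_L(\psi)$ and express
$Q$ by contour integrals. In Section~\ref{sec:gauss} we show that the Fourier
modes are asymptotically Gaussian and deduce both theorems.

\section{Proof of Propositions \ref{prop:omega} and \ref{prop:law}}
\label{sec:prelim}

\begin{proof}[Proof of Proposition \ref{prop:omega}]
We have
\begin{equation}\label{eq:V}
\Im\Xi(z,\mu)=\big(\tau-V_\mu(z)\big)\Im z,\qquad
V_\mu(z)=\int_0^\mu\frac{\sigma(\nu)}{|z-\sigma(\nu)|^2}\,\dd\nu.
\end{equation}
For $z\in\HH$, the function $\mu\mapsto V_\mu(z)$ increases strictly and
continuously from $0$ to $\infty$. So $\Xi(z,\mu)$ is real for exactly one $\mu$,
which depends continuously on $z$. Thus $\Omega$ is a bijection with a continuous
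inverse. By Rouch\'e's theorem, $\DD$ is open and $\Omega$ is continuous. Since
the root is simple, $\Xi'=\partial_z\Xi(\Omega,\mu)$ is not zero. For
$\mu\ne\mu_0$ the implicit function theorem gives, with $\sigma=\sigma(\mu)$,
\[
\partial_\xi\Omega=\frac1{\Xi'},\qquad
\partial_\mu\Omega=-\frac{\sigma}{(\Omega-\sigma)\,\Xi'},\qquad
J=\frac{\sigma\Im\Omega}{|\Omega-\sigma|^2\,|\Xi'|^2}.
\]
As $\Xi'$ is continuous on $\DD$, the claims about $J$ follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:law}]
The right-hand side of \eqref{eq:law} vanishes unless $x_1^N\ge-N$, that is,
unless $\xx\ge\xx(0)$ in every coordinate. At $t=0$ it is the point mass at
$\xx(0)$. The forward equations are triangular, because particles only move to
the right. It therefore suffices to check that $P_t$ solves them.

Consider a transition $\xx'\to\xx$ whose highest moving particle is $(k,n)$. Then
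$\xx'$ arises from $\xx$ by moving back all particles $(k-l,n-l)$, $l\ge0$, with
position $x_k^n$. If the lowest of them is on level $m$, then the transition has
rate $a_m$, and
\[
a_mW_a(\xx')=a_{n+1}W_a(\xx),
\]
where $a_{N+1}$ is read as $1$.

Let $n<N$. Then $\xx'$ interlaces if and only if $x_{k-l}^{n-l+1}<x_k^n-1$ for
each particle moved back. The strongest of these conditions is the one with
$l=0$, and it says that $(k,n+1)$ is not blocked in $\xx$. So the gain
$a_{n+1}P_t(\xx)$ from this transition cancels the loss caused by the clock of
$(k,n+1)$. The only losses left come from the particles $(m,m)$, which are never
blocked. They add up to $(a_1+\cdots+a_N)P_t(\xx)$.

Let $n=N$. Then $\xx'$ interlaces unless its top row $x^N-e_k$ has two equal
entries, in which case $\rho_t(x^N-e_k)=0$. Here $e_k$ is the $k$-th unit vector.
The forward equation thus reduces to
$\partial_t\rho_t(y)=\sum_k\rho_t(y-e_k)$, which follows by differentiating the
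determinant column by column.
\end{proof}

\section{The variance of $X_L(\psi)$}\label{sec:variance}

Fix $M>0$. From now on all test functions vanish for $\mu>M$.

\subsection{A bound from monotonicity}

The following estimate is the key step of the proof.

\begin{proposition}\label{prop:bound}
If $\psi$ is real and $|\psi(\xi,\mu)|\le b(\mu)$ for all $\xi$ and $\mu$, then
\[
\big(\var X_L(\psi)\big)^{1/2}\le\frac{\sqrt{2\tau M}}{L}\sum_{m\le ML}b(m/L).
\]
\end{proposition}

\begin{proof}
A ring of the clock $(k,m)$ acts on the configuration by
\[
x_{k+l}^{m+l}\ \mapsto\
\max\big(x_{k+l}^{m+l},\ \min(x_k^m+1,\ x_k^{m-1}-1)\big),\qquad l\ge0,
\]
where $x_m^{m-1}=+\infty$. This map preserves the coordinatewise order and
decreases no coordinate. An additional ring can therefore only increase the
positions at time $t$, and with them the heights. By the Harris inequality,
\[
\cov\big(h(x,m),h(y,m)\big)\ge0\qquad\text{for all }x,y\in\Z.
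\]
Let $h_0$ be the initial height function. Then $h-h_0\ge0$ and
$\sum_x(h-h_0)(x,m)=v_m$, so all sums below converge absolutely. For $m\le ML$ we
find from \eqref{eq:poisson} that
\begin{align*}
\var\sum_x\psi(\tfrac xL,\tfrac mL)\,(h-h_0)(x,m)
&\le b(\tfrac mL)^2\sum_{x,y}\cov\big(h(x,m),h(y,m)\big)\\
&=b(\tfrac mL)^2\var v_m\le2\tau ML^2\,b(\tfrac mL)^2.
\end{align*}
Now sum over $m$, using the triangle inequality for standard deviations.
\end{proof}

\subsection{A contour integral for the Green's function}

For entire functions $f,g$ and $\mu\ge\mu'\ge0$, define
\begin{equation}\label{eq:B}
B_{\mu,\mu'}(f,g)=\frac1{(2\pi\ii)^2}\oint_{|z|=r}\oint_{|w|=r'}
\frac{f(\Xi(z,\mu))\,g(\Xi(w,\mu'))}{(z-w)^2}\,\dd w\,\dd z,
\end{equation}
with any radii $r>r'>2$. All circles are oriented counterclockwise. For
$\mu\le\mu'$ put $B_{\mu,\mu'}(f,g)=B_{\mu',\mu}(g,f)$. The two definitions agree
for $\mu=\mu'$, because the residue at $z=w$ is the exact form
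$f'(\Xi)g(\Xi)\,\dd\Xi$. We write $\DD_\mu=\{\xi\mid(\xi,\mu)\in\DD\}$.

\begin{lemma}\label{lem:green}
For almost every $(\mu,\mu')$ and all entire $f,g$,
\[
B_{\mu,\mu'}(f,g)=\frac1\pi\int_{\DD_\mu}\int_{\DD_{\mu'}}f'(\xi)\,g'(\xi')\,
\GG\big(\Omega(\xi,\mu),\Omega(\xi',\mu')\big)\,\dd\xi'\dd\xi.
\]
\end{lemma}

\begin{proof}
With $V_\mu$ as in \eqref{eq:V}, the bounded open set
$U_\mu=\{z\in\C\mid V_\mu(z)>\tau\}$ contains the finite poles of
$\Xi(\cdot,\mu)$. The vertical derivative of $V_\mu$ does not vanish off the real
axis. On the real axis, $V_\mu$ has no critical point if $\mu\le\mu_0$. If
$\mu>\mu_0$, then by convexity the only one is its minimum on $(1,2)$, and the
minimal value increases strictly with $\mu$. So for all $\mu$, with at most one
exception, $\gamma_\mu=\{V_\mu=\tau\}$ is a finite union of smooth closed curves.
We leave out the exceptional level and orient $\gamma_\mu$ as the boundary of
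$U_\mu$.

The set $\gamma_\mu$ has finitely many real points. By \eqref{eq:V}, its upper
half is parametrized by $\Omega(\xi,\mu)$ and its lower half by
$\overline{\Omega(\xi,\mu)}$, where $\xi=\Xi(z,\mu)$ runs through $\DD_\mu$. To
the left of the upper half we have $\Im\Xi<0$. Since holomorphic maps preserve
orientation, $\xi$ decreases along the upper half. Likewise it increases along
the lower half. Integration by parts thus gives, for every smooth function $p$
near $\gamma_\mu$,
\begin{equation}\label{eq:parts}
\oint_{\gamma_\mu}f(\Xi(z,\mu))\,\dd p(z)=\int_{\DD_\mu}f'(\xi)
\Big(p\big(\Omega(\xi,\mu)\big)-p\big(\overline{\Omega(\xi,\mu)}\big)\Big)\dd\xi.
\end{equation}

By symmetry we may assume $\mu>\mu'$. Take both circles in \eqref{eq:B} large,
and deform the inner one to $\gamma_{\mu'}$. By \eqref{eq:parts} with
$p(w)=1/(z-w)$,
\[
B_{\mu,\mu'}(f,g)=-\frac1{4\pi^2}\int_{\DD_{\mu'}}g'(\xi')
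\left(\oint_{|z|=r}f(\Xi(z,\mu))\,\alpha\right)\dd\xi',
\]
where
\[
\alpha=\frac{\dd z}{z-\omega}-\frac{\dd z}{z-\overline\omega},
\qquad\omega=\Omega(\xi',\mu').
\]
Since $\omega,\overline\omega\in\gamma_{\mu'}\subset U_\mu$, we can deform the
remaining circle to $\gamma_\mu$. The reflection $z\mapsto\overline z$ reverses
the orientation of $\gamma_\mu$ and preserves $\Xi(\cdot,\mu)$ on it. It pulls
$\alpha$ back to $-\overline\alpha$, so it also preserves $\Im\alpha$. Hence
$\Im\alpha$ contributes nothing. Finally,
$\Re\alpha=-2\pi\,\dd\GG(\cdot,\omega)$ and
$\GG(\overline z,\omega)=-\GG(z,\omega)$. A second use of \eqref{eq:parts} gives
\[
\oint_{\gamma_\mu}f(\Xi(z,\mu))\,\alpha
=-4\pi\int_{\DD_\mu}f'(\xi)\,\GG\big(\Omega(\xi,\mu),\omega\big)\,\dd\xi.
\qedhere
\]
\end{proof}

The lemma yields the analogue of Proposition~\ref{prop:bound} for $Q$. Take
$f(\xi)=g(\xi)=\xi$. The $z$-integral in \eqref{eq:B} equals $2\pi\ii\tau$, as
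one sees by letting $r\to\infty$. So for almost all $\mu,\mu'\le M$,
\[
\frac1\pi\int_{\DD_\mu}\int_{\DD_{\mu'}}
\GG\big(\Omega(\xi,\mu),\Omega(\xi',\mu')\big)\,\dd\xi'\dd\xi
=\tau\int_0^{\min(\mu,\mu')}\sigma(\nu)\,\dd\nu\le2\tau M.
\]
Since $\GG\ge0$, the integral defining $Q$ converges absolutely, and
$|\psi_j(\xi,\mu)|\le b_j(\mu)$ implies
\begin{equation}\label{eq:Qbound}
|Q(\psi_1,\psi_2)|\le2\tau M\int_0^Mb_1(\mu)\,\dd\mu\int_0^Mb_2(\mu)\,\dd\mu.
\end{equation}

\section{Gaussian fluctuations}\label{sec:gauss}

We now study the Fourier modes
\[
Y_L(s,m)=\frac1L\sum_{x\in\Z}\ee^{\ii sx/L}(h-\EE h)(x,m).
\]
For $|q|=1$ and $q\ne1$, let
\[
\mathcal E(q,m)=\frac{q^{-m}}{q-1}+\sum_{k=1}^mq^{x_k^m}.
\]
The particle $(k,m)$ contributes $1$ to $(h-h_0)(x,m)$ precisely when
$x_k^m(0)<x\le x_k^m$. Summing a geometric series for each particle, we get
\begin{equation}\label{eq:YE}
Y_L(s,m)=\frac{q}{L(q-1)}\big(\mathcal E(q,m)-\EE\,\mathcal E(q,m)\big),
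\qquad q=\ee^{\ii s/L}.
\end{equation}

\subsection{Joint moments}

\begin{lemma}\label{lem:moments}
Let $m_1\ge\cdots\ge m_n\ge1$, and let $|q_k|=1$, $q_k\ne1$. Then
\begin{equation}\label{eq:moments}
\EE\prod_{k=1}^n\mathcal E(q_k,m_k)=\oint\cdots\oint\prod_{k<l}(1+\kappa_{kl})
\prod_{k=1}^n\frac{G_k(z_k)\,\dd z_k}{2\pi\ii\,(q_k-1)z_k}.
\end{equation}
The integrals are over any circles $|z_k|=r_k$ with $r_1>\cdots>r_n>2$, and
\[
G_k(z)=\ee^{t(q_k-1)z}\prod_{j=1}^{m_k}\frac{z-a_j/q_k}{z-a_j},\qquad
\kappa_{kl}=\frac{(q_k-1)(q_l-1)z_kz_l}{(q_kz_k-z_l)(z_k-q_lz_l)}.
\]
\end{lemma}

\begin{proof}
Let $T_{q,i}$ be the substitution $u_i\mapsto qu_i$, and define
\[
D_{q,m}=\frac{q^{-m}}{q-1}+q^{-m}\sum_{i\le m}\
\prod_{j\le m,\ j\ne i}\frac{qu_i-u_j}{u_i-u_j}\ T_{q,i}.
\]
The operator $\sum_{i\le m}T_{q,i}$ multiplies each monomial of the determinant
in \eqref{eq:schur} by $\sum_kq^{x_k^m+m}$. Hence \eqref{eq:schur} is an
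eigenfunction of $D_{q,m}$ with eigenvalue $\mathcal E(q,m)$.

Take $N=m_1$. For a bounded function $\Phi$ of the configuration, put
$Z_\Phi(u)=\sum_\xx\Phi(\xx)\rho_t(x^N)W_u(\xx)$. Suppose that $\Phi$ depends only
on the levels $m,\ldots,N$. After summing over the lower levels, the variables
$u_1,\ldots,u_m$ enter only through \eqref{eq:schur}. Therefore
$D_{q,m}Z_\Phi=Z_{\Phi\,\mathcal E(q,m)}$. Starting from \eqref{eq:cauchy} and
iterating, we obtain
\begin{equation}\label{eq:operators}
\EE\prod_{k=1}^n\mathcal E(q_k,m_k)=
\ee^{-t\sum a_j}\,D_{q_n,m_n}\cdots D_{q_1,m_1}\,\ee^{t\sum u_j}\Big|_{u=a}.
\end{equation}

Let $g$ be holomorphic and without zeros on $|z|\le r$, and let $|u_j|<r$. Then
\begin{equation}\label{eq:residue}
D_{q,m}\prod_{j\le m}g(u_j)=\oint_{|z|=r}\frac{g(qz)}{g(z)}
\prod_{j\le m}\left(g(u_j)\,\frac{z-u_j/q}{z-u_j}\right)
\frac{\dd z}{2\pi\ii\,(q-1)z}.
\end{equation}
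Indeed, for distinct nonzero $u_j$ the residues at $0,u_1,\ldots,u_m$ are the
terms on the left, and the general case follows by continuity. The integrand is
again of product form in the $u_j$, and the $m_k$ are nonincreasing. So we can
use \eqref{eq:residue} for each operator in \eqref{eq:operators} in turn. At step
$l$ we take $r=r_l$ and
\[
g(u)=\ee^{tu}\prod_{k<l}\frac{z_k-u/q_k}{z_k-u},
\]
which has no zeros or poles for $|u|\le r_l$. For this function,
\[
\frac{g(q_lz_l)}{g(z_l)}=\ee^{t(q_l-1)z_l}\prod_{k<l}
\frac{(q_kz_k-q_lz_l)(z_k-z_l)}{(q_kz_k-z_l)(z_k-q_lz_l)}
=\ee^{t(q_l-1)z_l}\prod_{k<l}(1+\kappa_{kl}).
\]
Setting $u=a$ after the last step gives \eqref{eq:moments}.
\end{proof}

\subsection{Gaussian fluctuations for the Fourier modes}

Fix $R>1$ and let $S=\{s\in\R\mid1/R\le|s|\le R\}$. For $s\in S$ put
$f_s(\xi)=\ee^{\ii s\xi}/(\ii s)$.

\begin{proposition}\label{prop:wick}
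For fixed $n$, uniformly in $s_k\in S$ and $m_k\le ML$,
\[
\EE\prod_{k=1}^nY_L(s_k,m_k)=\sum_{\mathcal P}\prod_{\{k,l\}\in\mathcal P}
B_{m_k/L,\,m_l/L}(f_{s_k},f_{s_l})+\OO(L^{-1})
\]
as $L\to\infty$. The sum is over all partitions $\mathcal P$ of $\{1,\ldots,n\}$
into pairs, and is empty for odd $n$.
\end{proposition}

\begin{proof}
We may assume $m_1\ge\cdots\ge m_n$. Apply Lemma~\ref{lem:moments} with
$q_k=\ee^{\ii s_k/L}$ and radii that do not depend on $L$. Expanding
$\prod_{k<l}(1+\kappa_{kl})$ turns \eqref{eq:moments} into a sum over the graphs
on $\{1,\ldots,n\}$, with a factor $\kappa_{kl}$ for each edge. By the case $n=1$,
an isolated vertex $k$ contributes the factor $\EE\,\mathcal E(q_k,m_k)$. So if we
replace the variables with indices in a set $I$ by their means, we get the sum
over the graphs in which all vertices of $I$ are isolated. By inclusion and
exclusion, the joint moment of the centered variables is the sum over the graphs
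without isolated vertices.

On the circles, Taylor's formula gives
\[
\frac{z-a_j/q_k}{z-a_j}
=\exp\left(\frac{\ii s_k}{L}\,\frac{a_j}{z-a_j}+\OO(L^{-2})\right),
\qquad L(q_k-1)=\ii s_k+\OO(L^{-1}).
\]
Including the prefactor from \eqref{eq:YE}, we therefore have
\begin{equation}\label{eq:taylor}
\frac{q_k}{L(q_k-1)}\,G_k(z)=f_{s_k}\big(\Xi(z,m_k/L)\big)+\OO(L^{-1}),
\end{equation}
and this is bounded. Each vertex carries a further factor $1/(q_k-1)=\OO(L)$, and
each edge a factor $\kappa_{kl}=\OO(L^{-2})$. A graph with $d$ edges thus
contributes $\OO(L^{n-2d})$. If no vertex is isolated, then $2d\ge n$, with
equality only when the edges form a partition into pairs. In that case the
integral factors over the pairs, and
\[
\frac{\kappa_{kl}}{(q_k-1)z_k\,(q_l-1)z_l}=\frac1{(z_k-z_l)^2}+\OO(L^{-1}).
\]
Together with \eqref{eq:taylor} and \eqref{eq:B}, this proves the proposition.
\end{proof}

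\subsection{Proof of Theorems \ref{th:main} and \ref{th:general}}

\begin{proof}[Proof of Theorem \ref{th:general}]
First consider a real function of the form
\begin{equation}\label{eq:waves}
\psi_0(\xi,\mu)=\int_Sc(s,\mu)\,\ee^{\ii s\xi}\,\dd s,\qquad 0<\mu\le M,
\end{equation}
with $c$ continuous on $S\times[0,M]$. Then
\[
X_L(\psi_0)=\frac1L\sum_{m\le ML}\int_Sc(s,m/L)\,Y_L(s,m)\,\dd s.
\]
Insert Proposition~\ref{prop:wick} into $\EE X_L(\psi_0)^n$. Each pair yields a
Riemann sum of a continuous function, which converges to
\[
\int_0^M\!\!\int_0^M\!\!\int_S\int_Sc(s,\mu)\,c(s',\mu')\,
B_{\mu,\mu'}(f_s,f_{s'})\,\dd s\,\dd s'\,\dd\mu\,\dd\mu'.
\]
Since $f_s'(\xi)=\ee^{\ii s\xi}$, this equals $Q(\psi_0,\psi_0)$ by
Lemma~\ref{lem:green} and Fubini's theorem. So all moments of $X_L(\psi_0)$
converge to those of a centered Gaussian variable of variance $Q(\psi_0,\psi_0)$,
and convergence in distribution follows.

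Now let $\psi$ be as in the theorem, with support in $\R\times(0,M)$, and let
$0<\eps<1$. The function $\min(1,|\mu-\mu_0|/\eps)\,\psi(\xi,\mu)$ is continuous
with compact support. Hence it is uniformly within $\eps/2$ of a real function
$\widetilde\psi\in C_c^\infty(\R\times(0,M))$. By Fourier inversion,
$\widetilde\psi(\xi,\mu)=\int_\R c(s,\mu)\ee^{\ii s\xi}\dd s$, where $c$ is
continuous and of order $(1+s^2)^{-1}$ uniformly in $\mu$. For $R$ large,
restricting this integral to the symmetric set $S$ changes it by at most
$\eps/2$. We obtain a real function $\psi_0$ of the form \eqref{eq:waves} with
\[
|\psi-\psi_0|\le\eps+\|\psi\|_\infty\mathbf 1_{|\mu-\mu_0|<\eps}
\qquad\text{on }\R\times(0,M].
\]
Proposition~\ref{prop:bound} gives, for $\theta\in\R$,
\[
\big|\EE\,\ee^{\ii\theta X_L(\psi)}-\EE\,\ee^{\ii\theta X_L(\psi_0)}\big|
\le|\theta|\big(\var X_L(\psi-\psi_0)\big)^{1/2}\le C|\theta|(\eps+L^{-1}),
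\]
and \eqref{eq:Qbound} gives
\[
|Q(\psi,\psi)-Q(\psi_0,\psi_0)|=|Q(\psi-\psi_0,\psi+\psi_0)|\le C\eps.
\]
The constant $C$ depends only on $\tau$, $M$ and $\|\psi\|_\infty$. Letting first
$L\to\infty$ and then $\eps\downarrow0$, we conclude that
$\EE\,\ee^{\ii\theta X_L(\psi)}\to\ee^{-\theta^2Q(\psi,\psi)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\psi=-\sqrt\pi\,(\triangle\phi\circ\Omega)\,J$ on $\DD$ and $\psi=0$
elsewhere, so that $\langle h-\EE h,\phi\rangle=X_L(\psi)$. By
Proposition~\ref{prop:omega}, Theorem~\ref{th:general} applies to $\psi$. In $Q$
we change variables to $z=\Omega(\xi,\mu)$ on each side of the line $\mu=\mu_0$.
The line itself is mapped into the circle $|z-1|^2=\mu_0/\tau$, which has area
zero. With $\dd A$ the area measure, we get
\[
Q(\psi,\psi)=\int_\HH\int_\HH\triangle\phi(z)\,\GG(z,w)\,\triangle\phi(w)\,
\dd A(w)\,\dd A(z)=-\int_\HH\phi\,\triangle\phi\,\dd A=\|\phi\|_\nabla^2.
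\qedhere
\]
\end{proof}

\begin{remark}\label{rem:complex}
Monotonicity also controls exponential moments. Let $\chi$ be the indicator
function of $\{\mu\le M\}$, and suppose that $0\le\psi\le\chi$. Both $X_L(\psi)$
and $X_L(\chi-\psi)$ are centered increasing functions of the clocks. For real
$\lambda$, the Harris and Jensen inequalities give
\[
\EE\,\ee^{\lambda X_L(\chi)}\ge
\EE\,\ee^{\lambda X_L(\psi)}\ \EE\,\ee^{\lambda X_L(\chi-\psi)}
\ge\EE\,\ee^{\lambda X_L(\psi)}.
\]
With $N=[ML]$ we have $X_L(\chi)=L^{-2}\sum_{m\le N}(v_m-\EE v_m)$. By convexity
and \eqref{eq:poisson}, the left-hand side is at most
$\exp(2tN(\ee^\delta-1-\delta))$ with $\delta=\lambda N/L^2$, and this stays
bounded as $L\to\infty$. Splitting a general $\psi$ into positive and negative
parts and using the Cauchy--Schwarz inequality, we see that
$\EE\,\ee^{\lambda X_L(\psi)}$ is bounded in $L$ for every real $\lambda$. By
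uniform integrability, all moments converge in Theorem~\ref{th:general}, and
\eqref{eq:main} holds for every $\theta\in\C$.
\end{remark}

\end{document}
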